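\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}

\title{The largest index of completely fibered Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A {\it Calabi-Yau pair} is a normal complex projective variety $X$ together with
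an effective $\Q$-divisor $D$ such that $m(K_X+D)\sim 0$ for some $m>0$.
The least such $m$ is the {\it index}. When $D=0$ we speak of a Calabi-Yau
variety. The coefficients of $D$ are {\it standard} if each is $1-1/b$ for an
integer $b\geq 1$. The index of klt Calabi-Yau pairs with standard coefficients is
now known to be bounded in each dimension, by work of OpenAI \cite{OpenAI}; see also
Hu-Liu-Shen \cite{HLS}. Those theorems do not identify the maximum.

Let $s_0=2$ and $s_{n+1}=s_0\cdots s_n+1$ be Sylvester's sequence, and put
$$q_n=s_{n+1}-1,\qquad I_n=(s_n-1)(2s_n-3).$$
For $n=0,1,2,3$ we have $q_n=2,6,42,1806$ and $I_n=1,6,66,3486$.
Esser-Totaro-Wang constructed a terminal Calabi-Yau $n$-fold of index $I_{n-1}$,
and an $n$-dimensional klt Calabi-Yau pair with standard coefficients of index $I_n$
\cite[Theorems 1.2 and 1.3]{ETW}. Singh showed that the first example can be made
smooth \cite{Singh}. Jihao Liu found a pair of the same kind with minimal log
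discrepancy (mld) equal to $1/q_n$ \cite[Theorem 3.1]{ETW}. All of these are
expected to be extremal.

\begin{conjecture}[{\cite[Conjectures 3.2, 3.4, 4.2]{ETW}}]
\label{conj}
A klt Calabi-Yau pair of dimension $n$ with standard coefficients has index at most
$I_n$ and mld at least $1/q_n$. A canonical Calabi-Yau $n$-fold has index at most
$I_{n-1}$.
\end{conjecture}

The statement on pairs holds for $n\leq 2$, and the one on varieties for $n\leq 3$
\cite{ETW,MO}. In higher dimensions, sharp results are known for a mirror problem in
toric geometry. Using the work of Averkov-Kr\"umpelmann-Nill on lattice simplices
\cite{AKN}, Haidong Liu proved that a canonical weighted projective $n$-space has
Fano index at most $I_{n-1}$ \cite{HLiu}.

We prove sharp upper bounds in every dimension under a geometric hypothesis which
all the examples above satisfy. Let $(X,D)$ be a klt Calabi-Yau pair with standard
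coefficients, and let $Y$ be its index-1 cover. Say that $(X,D)$ is {\it completely
fibered} if there are dominant rational maps
$$X=X_n\dashrightarrow X_{n-1}\dashrightarrow\cdots\dashrightarrow X_1,
\qquad \dim X_i=i,$$
such that the components of a very general fiber of each $Y\dashrightarrow X_i$
are birational to canonical Calabi-Yau varieties. The condition on fibers is
automatic when the maps are morphisms. The fibrations need not be toric, flat or
isotrivial, and they need not have sections.

\begin{theorem}[Corollary \ref{pairs}]
\label{intro-pairs}
For every $n\geq 1$, among completely fibered klt Calabi-Yau pairs of dimension $n$
with standard coefficients, the largest index is exactly $(s_n-1)(2s_n-3)$, and the
smallest mld is exactly $1/(s_{n+1}-1)$.
\end{theorem}

The varieties of Esser-Totaro-Wang and Singh map onto an elliptic curve. They are
optimal in the following sense.

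\begin{theorem}[Corollary \ref{varieties}]
\label{intro-var}
For every $n\geq 2$, the largest index of a smooth completely fibered Calabi-Yau
$n$-fold is exactly $(s_{n-1}-1)(2s_{n-1}-3)$. The same holds for completely fibered
terminal, or canonical, Calabi-Yau $n$-folds with $H^1(X,O_X)\neq 0$.
\end{theorem}

Here is the idea. In the main case, the first fibration of $Y$ has base $\PP^1$, and
the Galois group of $Y\to X$ fixes $0$ and $\infty$. Taking residues at these two
points gives Calabi-Yau varieties of lower dimension, with actions of abelian groups.
An induction on the index alone loses a constant factor at each step, and later steps
square the loss. We keep track instead of $N/\epsilon$, where $N$ is the order of the
group and $\epsilon$ is the mld of the quotient. The key inequality, Proposition
\ref{key}, bounds $N$ in terms of the group at one of the two points and the mld at
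the other. It is proved by colliding the singular fibers in a two-parameter family,
and it is an equality for the example of index $I_n$.

Conjecture \ref{conj} itself remains open: we do not remove the fibration hypothesis,
and Theorem \ref{intro-var} omits singular varieties with $H^1(X,O_X)=0$. Our last
result shows that doubly exponential indices occur in the remaining case too, with
no help from an elliptic curve.

\begin{theorem}[Section \ref{rankone}]
\label{intro-rank}
For every $n\geq 6$, there is a $\Q$-factorial terminal Calabi-Yau $n$-fold with Picard
number $1$, $H^1(X,O_X)=0$, and index $s_{\lfloor n/2\rfloor-1}-1$.
\end{theorem}

\section{Notation and background}

We follow \cite{Kollar} for singularities of pairs and adjunction. We will use the
identities $q_n=q_{n-1}(q_{n-1}+1)$ and $I_n=q_{n-1}(2q_{n-1}-1)$. In particular,
$q_n\leq I_n\leq 2q_n$ and $I_n\geq 2I_{n-1}$ for $n\geq 1$.

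Let $L$ be a finitely generated field over $\C$. A {\it place} of $L$ is the valuation
$v=\ord_E$ of a prime divisor on a normal model; its residue field is written $k(v)$.
The restriction of a place to a subfield is trivial or a multiple of a place.
A {\it form} on $L$ is a nonzero rational differential form $\theta$ of top degree.
Put $a_\theta(v)=1+\ord_E\theta$, and extend this linearly to positive rational
multiples of places. Then $a_{f\theta}(v)=a_\theta(v)+v(f)$. If $L/L_1$ is finite and
$\theta^{\otimes w}$ descends to $L_1$, the Hurwitz formula shows that $a_\theta(v)$ can
be computed on $L_1$. In particular,
\begin{equation}\label{integral}
a_\theta(v)\in \tfrac1w\Z\quad\text{whenever } v(L_1^*)\subset\Z.
\end{equation}
Call $\theta$ {\it regular} if $a_\theta>0$ at all places, and {\it logarithmic} if
$a_\theta\geq 0$ at all places. The {\it poles} of a logarithmic form are the places
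with $a_\theta=0$. The residue at a pole $v$ is a logarithmic form on $k(v)$.

Write $\kappa_\sigma$ for numerical dimension. Say that $\theta$ is {\it rigid over} a
subfield $K$ if $L$ has a smooth projective model over $K$ on which $\dv\theta=R-P$ has
simple normal crossing support, the polar part $P$ is reduced, and the zero part $R$ has
$\kappa_\sigma(R)=0$ on each geometric component. This property passes to higher log
resolutions. The divisor $R$ is then its own negative part in the
$\sigma$-decomposition \cite[V.1.12]{Nakayama}. For a regular form, rigidity just says
that the geometric generic fiber has $\kappa_\sigma=0$. So it is inherited by a subfield
of finite index to which the form descends.

\begin{lemma}
\label{model}
Let $S$ be a smooth quasi-projective variety whose function field $K$ is algebraically
closed in $L$. Let $\theta$ be rigid over $K$, with $a_\theta\geq 0$ at all places having
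a center on $S$. Suppose that every prime divisor of $S$ is the center of a place of $L$
with $a_\theta\leq 1$. Then $L$ has a normal model $W$, projective over $S$, on which
$\theta$ has no zeros and $(W,-\dv\theta)$ is dlt. Any finitely many places with
$a_\theta\leq 1$ and a center on $S$ can be made to appear on $W$.
\end{lemma}

\begin{proof}
Take a log resolution, projective over $S$, and write $\dv\theta=R-P$ on it. We can assume
that the given places appear, and that every prime divisor of $S$ is the image of a prime
divisor not contained in $R$. Run a minimal model program over $S$ for the boundary $P$,
with scaling of an ample divisor. The log canonical divisor is linearly equivalent to $R$,
so only components of $R$ are contracted. Either the program terminates or the scaling
constants tend to zero \cite[Theorem 1.9]{Birkar}. Since $R$ is its own negative part on the
generic fiber, its horizontal components disappear after finitely many steps. What is left
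of $R$ is vertical and misses a component over each prime divisor of $S$; that is, it is very
exceptional. For a $\Q$-factorial dlt pair whose log canonical divisor is equivalent to an
effective very exceptional divisor, the program terminates and contracts that divisor
\cite[Theorem 1.8]{Birkar}.
\end{proof}

\begin{lemma}
\label{residue}
Let $\theta$ be logarithmic and rigid over $K$, and let $v$ be a pole. Then the residue of
$\theta$ at $v$ is rigid over the residue field of $v|_K$.
\end{lemma}

\begin{proof}
We may replace $K$ by its algebraic closure in $L$. Take a smooth model of $K$ on which the
center of $v$ has codimension at most $1$. Lemma \ref{model} applies to a small neighborhood
$S$ of the generic point of that center, and gives a model containing the divisor $E$ of $v$.
Here $E$ is normal. The different is effective, so the residue has no zeros on $E$. Its zeros
on a log resolution of the generic fiber of $E$ over its image are therefore exceptional, and
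so have numerical dimension zero.
\end{proof}

\begin{lemma}
\label{curve}
Let $\theta$ be rigid over $K$, and let $K\subset K'\subset L$ with $K'/K$ of transcendence
degree $1$. Over each closed point of the curve $K'/K$, there is a place of $L$ with
$a_\theta\leq 1$.
\end{lemma}

\begin{proof}
Take a model which maps to the curve. An effective divisor of numerical dimension zero cannot
contain the support of a whole fiber.
\end{proof}

\begin{definition}
A {\it tower} of dimension $n$ consists of fields $\C=K_0\subset\cdots\subset K_n=L$, a regular
form $\omega$ on $L$, and a finite abelian group $G\subset\Aut(L/\C)$. We require that each
$K_i$ is $G$-stable, algebraically closed in $L$ and of transcendence degree $i$, and that
$\omega$ is rigid over each $K_i$. The tower is {\it conic} if every curve $K_i^G/K_{i-1}^G$
has genus zero.
\end{definition}

Since $\omega$ spans the space of regular forms, $G$ acts on it by a character $\chi$. The
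invariants of a tower are its {\it index} $m=|\chi(G)|$ and, for $n\geq 1$, the numbers
$$N=|G|,\qquad \epsilon=\min\{a_\omega(v): v((L^G)^*)=\Z\},\qquad Q=\sqrt{N/\epsilon}.$$
By \eqref{integral}, we have $1/\epsilon\leq m\leq N$, and so $1/\epsilon\leq Q\leq N$.

A completely fibered pair $(X,D)$ gives a tower: take $L=\C(Y)$ and $G=\Gal(Y/X)$, and let
$K_i$ be the algebraic closure of $\C(X_i)$ in $L$. Then $m$ and $\epsilon$ are the index and
the mld of $(X,D)$.

\section{Reduction to conic towers}
\label{reduction}

Fix a tower and an integer $1\leq i\leq n$, and put $K=K_{i-1}$. The proof of Lemma \ref{model}
gives a terminal projective model $F$ of $L$ over $K$ with trivial canonical class. By
Kawamata, the Albanese morphism of such a variety is surjective and becomes a product after an
isogeny \cite[Theorem 8.3]{Kawamata}. So $\Aut^0(F)$ is an abelian variety, isogenous to the
Albanese variety by the natural map, and the curve $K_i/K$ has genus at most $1$. Birational
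maps between minimal models identify their groups $\Aut^0$ \cite{Hanamura}. Thus $G$ acts on
$\Aut^0(F)$, compatibly with its action on $K$.

\begin{lemma}
\label{aut}
The group $\Aut^0(F)$ preserves $\omega$ and the fields $K_j$ for $j\geq i$.
\end{lemma}

\begin{proof}
View $\omega$ as a top form over $K$. It is invariant because an abelian variety has no
nontrivial characters. For $\xi$ in the Lie algebra, the contraction $\iota_\xi\omega$ is
regular on an equivariant resolution of $F$. For $f\in K_j$, we have
$\xi(f)\,\omega=df\wedge\iota_\xi\omega$. On a normal projective model of $L$ over $K_j$ given
by Lemma \ref{model}, the right side has no poles and $\omega$ has no zeros. So $\xi(f)$ is a
regular function on that model, and hence lies in $K_j$.
\end{proof}

\begin{proposition}
\label{conic}
For a tower with invariants $m$ and $\epsilon$, there is a conic tower of the same dimension
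whose invariants satisfy $m\mid m'$ and $\epsilon'\leq\epsilon$.
\end{proposition}

\begin{proof}
Let $i$ be least such that $K_i^G/K_{i-1}^G$ has positive genus. Then the curve $C$ of $K_i/K$
has genus $1$. Let $J$ be its Jacobian. A $G$-invariant divisor $Z$ of degree $\ell>0$ on $C$
gives a $G$-equivariant \'etale map $C\to J$, $x\mapsto \ell x-Z$. The induced homomorphism
$\Aut^0(F)\to J$ is surjective. Let $A$ be the elliptic curve orthogonal to its kernel for a
$G$-invariant polarization, and write $F/A$ for the rational quotient.

Geometrically, $F\dashrightarrow J\times F/A$ is the quotient by the finite kernel of $A\to J$.
So $\omega$ descends to the $G$-stable subfield $L_1=K(J)\,L^A$, which has finite index in $L$.
For $j\geq i$, Lemma \ref{aut} shows that $K(J)\,K_j^A$ has transcendence degree $j$, and so
$K_j\cap L_1$ is its algebraic closure in $L_1$. The involution $(-1,\mathrm{id})$ of
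$J\times F/A$ therefore preserves all the fields $K_j\cap L_1$, and it commutes with $G$.
Let $G_1$ be generated by this involution and the image of $G$. We obtain a tower on $L_1$ with
group $G_1$. Its first $i-1$ quotient curves are unchanged, and the $i$th has genus zero.
Since $L_1^{G_1}\subset L^G$, the index is replaced by a multiple and $\epsilon$ does not
increase. Now repeat, with a larger value of $i$.
\end{proof}

A conic tower of dimension $1$ is an elliptic curve with an abelian group of automorphisms
for which $m=2,3,4$ or $6$. The translations in the group commute with a rotation of order $m$,
so there are at most $4,3,2$ or $1$ of them, respectively. Hence
\begin{equation}\label{dimone}
m\leq 6,\quad N\leq 9,\quad Q\leq 6,\quad\text{and $G$ has exponent at most $6$.}
\end{equation}
In a conic tower of any positive dimension, the curve $L/K_{n-1}$ has genus $1$ and its
quotient has genus $0$. The quotient map is ramified, and so $\epsilon\leq 1/2$.

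\section{The two ends of a tower}
\label{ends}

In this section we fix a conic tower of dimension $n\geq 2$ with $K_1=\C(t)$, where $G$ acts on
$t$ by a character of order $k\geq 1$. Define
$$\alpha_0=\min_{v(t)>0}\frac{a_\omega(v)}{v(t)},\qquad
\alpha_\infty=\min_{v(t)<0}\frac{a_\omega(v)}{-v(t)}.$$
These minima are attained on a log resolution, and they lie in $(0,1]$ by Lemma \ref{curve}.
Choose a minimizing place for each, and let $r>0$ be divisible by both of their values on $t$.
Put
$$z=t^{1/r},\qquad L'=L(z),\qquad K_i'=K_i(z)\ \ (i\geq 1),\qquad \Gamma=\Gal(L'/L^G).$$
Since $z^{rk}\in L^G$, the extension $L'/L^G$ is indeed Galois, and $\Gamma$ is abelian of order
$rN$. It acts on $z$ by a character $\sigma$ of order $rk$. The forms
$$\theta_0=z^{-r\alpha_0}\omega,\qquad \theta_\infty=z^{r\alpha_\infty}\omega$$
on $L'$ are logarithmic, and rigid over $K'_i$ for $i\geq 1$. For $j\in\{0,\infty\}$, all poles of
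$\theta_j$ lie over $z=j$. By the choice of $r$, one of them has $|v(z)|=1$. Let $\chi_j$ be the
character of $\Gamma$ on $\theta_j$, and $w_j$ its order. Restricting to $\Gal(L'/L)$ shows that
$w_j\alpha_j$ is an integer.

Call the end $j$ {\it simple} if $\theta_j$ has only one pole $v_j$. In that case let
$\Gamma_j\subset\Gamma$ be the inertia group of $v_j$, and $e_j$ its order. On $\Gamma_j$, the
character $\chi_j$ is trivial and $\sigma$ is injective.

\begin{proposition}
\label{limit}
If the end $j$ is simple, then $k(v_j)$, the residue of $\theta_j$, and the group
$\Gamma/\Gamma_j$ form a conic tower of dimension $n-1$ and index $w_j$. Otherwise, for some
$1\leq d\leq n-1$, there is a tower of dimension $n-1-d$ and index at least $w_j/2^d$.
\end{proposition}

The complex $\Sigma_n$ in the proof is the essential skeleton of a degeneration \cite{NX}.
Residues on minimal strata are an established way to control such characters; see
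\cite[Chapter 4]{Kollar} and \cite{HLS}. The point here is that a conic tower limits how the
group can permute those strata.

\begin{proof}
Take $j=0$. The generic fiber of $L'/K'_i$ has geometric genus $1$, so the canonical bundle
formula applies to the sub-boundary $-\dv\theta_0$ \cite[Theorem 0.2]{Ambro}. It says that on
every sufficiently high smooth projective model $Y_i$ of $K_i'$,
$$K_{Y_i}+\Delta_i+M_i\sim_\Q 0,$$
with $M_i$ nef and $K_{Y_i}+\Delta_i$ compatible with pullback to higher models. The log
discrepancy of a place for $(Y_i,\Delta_i)$ is the minimum of $a_{\theta_0}$ over its extensions
to $L'$. Choose $\Gamma$-equivariant models $Y_n\to\cdots\to Y_1$ on which $\Delta_i$ and the
fiber over $z=0$ together have simple normal crossings.

Let $\Sigma_i$ be the dual complex of the coefficient-one part of $\Delta_i$. Its rational points
are the restrictions to $K'_i$ of the poles of $\theta_0$, scaled so that $v(z)=1$. Restriction
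gives equivariant rational piecewise linear surjections $\Sigma_n\to\cdots\to\Sigma_1$, and
$\Sigma_1$ is a point.

{\it Claim.} The fiber of $\Sigma_i\to\Sigma_{i-1}$ over a rational point $u$ is connected, of
dimension at most $1$. If $\gamma\in\Gamma$ fixes $u$, then $\gamma^2$ fixes this fiber
pointwise.

To see this, pass to equivariant models on which $u$ is a divisor, and base change $Y_i$ to the
strict henselization of its local ring. We get a regular surface $S$ over a discrete valuation
ring. Let $S_0$ be the reduced special fiber, which we may take to have simple normal crossings
with $\Delta_i$. Let $\Lambda$ be the dual graph of the components of coefficient $1$. It is
nonempty, and the fiber over $u$ is its quotient by the Galois group of $k(u)$.

The horizontal part $H$ of $\Delta_i$ has coefficients in $[0,1)$, by Lemma \ref{curve}. So
$K_S+S_0+H+M_i\equiv R$, where $R$ is effective and its support consists of the components of
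$S_0$ outside $\Lambda$. If $R\neq 0$, then $R^2<0$. Some component of $R$ then has negative
intersection with $K_S+S_0+H$, and we contract it. The pair stays dlt and $M_i$ stays nef.
Repeating this, we reach a model whose whole special fiber has dual graph $\Lambda$, and on which
$K_S+S_0+H+M_i\equiv 0$. Thus $\Lambda$ is connected, and by adjunction each vertex has valence
at most $2$. So $\Lambda$ is a point, a segment or a circle.

Lift $\gamma$ to the strict henselization, so that it acts on $\Lambda$. If $\Lambda$ is a point
or a segment, the square of the lift acts trivially. Suppose $\Lambda$ is a circle. The quotient
of $S$ by the subgroup of $\Gamma$ acting trivially on $K'_{i-1}$ has generic fiber of genus zero,
so its special fiber contains no loop. Some element of that subgroup therefore reflects
$\Lambda$. The lift of $\gamma$ commutes with this reflection, and so its square again acts
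trivially. This proves the claim.

Subdivide the complexes so that cells map linearly onto cells. Put $\tau_1=\Sigma_1$, and let
$\tau_i$ be a cell of largest dimension mapping onto $\tau_{i-1}$. By induction, $\tau_i$ is a
maximal cell. Let $d=\dim\tau_n$. By the claim, the dimension goes up at exactly $d$ steps, and at
every other step the fibers over the interior of $\tau_{i-1}$ are single points. Choose $\gamma$
with $\chi_0(\gamma)$ of order $w_0$. Applying the claim at each step shows that $\gamma^{2^d}$
fixes $\tau_n$ pointwise.

The maximal simplex of $\Sigma_n$ containing $\tau_n$ corresponds to a minimal polar stratum
$Z\subset Y_n$, of dimension $n-1-d$. The element $\gamma^{2^d}$ preserves $Z$ and each polar
divisor through $Z$. It therefore multiplies the iterated residue of $\theta_0$, a regular form on
$Z$, by $\chi_0(\gamma)^{2^d}$. By Lemma \ref{residue}, this form is rigid over the iterated residue
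fields of $K'_1,\ldots,K'_n$. These begin with $\C$, and their transcendence degrees increase by at
most $1$ at a time. Taking their algebraic closures in $\C(Z)$ and omitting repetitions, we obtain a
tower with group the image of $\langle\gamma^{2^d}\rangle$. Its index is at least $w_0/2^d$.

Finally, $d=0$ exactly when all the $\Sigma_i$ are points, that is, when the end is simple. Then all
of $\Gamma$ acts on this tower. Each graph $\Lambda$ is a point, so the residue field of $K'_{i-1}$ is
already algebraically closed in that of $K'_i$. The $\Gamma$-invariants of these fields are the
residue fields of $K_{i-1}^G$ and $K_i^G$. Each quotient curve is thus a component of a degeneration
of a curve of genus zero, and so it has genus zero.
\end{proof}

For a simple end, write $N_j=rN/e_j$, $\epsilon_j$ and $Q_j$ for the invariants of its tower. Then
$p_j=\alpha_jN_j$ is a positive integer, because $w_j$ divides $N_j$. Put
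$h=r(\alpha_0+\alpha_\infty)\leq 2r$, so that $\theta_\infty=z^h\theta_0$ and
$\chi_\infty=\sigma^h\chi_0$. All the statements below also hold with $0$ and $\infty$ exchanged.

\begin{lemma}
\label{crude}
\begin{enumerate}
\item We have $m\leq 2w_0w_\infty$.
\item If the end $\infty$ is simple, then $N\leq 2w_0N_\infty$.
\item If both ends are simple, then $1/\epsilon\leq\max\{N_0,N_\infty,N/p_0,N/p_\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m_1$ be the order of $\chi$ on $\ker\sigma$, where it agrees with $\chi_0$. Then
$m\leq km_1$. The cyclic group $\sigma(\ker\chi_0)$ has order $rkm_1/w_0$ and is killed by
$hw_\infty$. Hence $km_1\leq 2w_0w_\infty$.

(2) The cyclic group $\sigma(\Gamma_\infty)$ has order $rN/N_\infty$ and is killed by $hw_0$.

(3) Let $v$ extend a place of $L^G$ to $L'$, with $v(z)\geq 0$, say. If $v=v_0/e_0$, then
$a_\omega(v)=r\alpha_0/e_0=p_0/N$. Otherwise $a_\omega(v)\geq a_{\theta_0}(v)>0$, and so
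$a_\omega(v)\geq 1/w_0\geq 1/N_0$ by \eqref{integral}.
\end{proof}

\begin{proposition}
\label{key}
If both ends are simple, then $N\leq(\alpha_0+\alpha_\infty)N_0/\epsilon_\infty$. Consequently,
$$N\leq(\alpha_0+\alpha_\infty)\,Q_0Q_\infty.$$
\end{proposition}

\begin{proof}
The second inequality is the geometric mean of the first and its symmetric version. For the first,
put $\delta=h/e_0=(\alpha_0+\alpha_\infty)N_0/N$. We must show that $\delta\geq\epsilon_\infty$.
Since $\epsilon_\infty\leq 1/2$, we may assume that $\delta<1/2$.

Adjoin a variable $c$, fixed by $\Gamma_0$, and put $\rho=zc$ and $y=\rho^{e_0}$. We view the field
$L''=L'(c)^{\Gamma_0}$ as a family over the plane $\A^2$ with coordinates $y,c$. Its geometric generic
fiber comes from that of $L/K_1$ by a field extension. Consider the $\Gamma_0$-invariant form
$$\Theta=y\,c^{1-h}\,\theta_0\wedge\frac{dc}{c}
=c\,\rho^{e_0-h}\,\theta_\infty\wedge\frac{d\rho}{\rho}.$$
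It is rigid over $\C(y,c)$. Since $h<e_0$, the second expression shows that $a_\Theta\geq 0$ at every
place with a center on $\A^2$. We check that each curve in $\A^2$ is the center of a place of $L''$
with $a_\Theta\leq 1$.

Over $yc\neq 0$, the family is \'etale locally the product of the original fibration with the $c$-line,
and $\Theta$ is a unit times $\omega\wedge dc$. For a curve on which $t$ is constant, we use Lemma
\ref{curve}; for any other curve meeting this open set, the assertion is clear. For $\{y=0\}$, extend
$v_0$ to $L'(c)$ so that $c$ has transcendental residue. This place has $a_\Theta=e_0$ and ramification
index $e_0$ over $L''$, as required. For $\{c=0\}$, extend $v_\infty$ so that $\rho$ has transcendental
residue. This place takes the value $1$ on $c$, has $a_\Theta=1$, and is unramified over $L''$. Let $E$ be
the corresponding divisor of $L''$. Its function field is $k(v_\infty)(\rho)^{\Gamma_0}$.

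By Lemma \ref{model}, there is a model of $L''$, projective over $\A^2$, which contains $E$ and on which
$\Theta$ has no zeros. Then $\Theta/c$ has no zeros, and it has a simple pole along $E$. By effectivity of
the different, its residue
$$\eta=\pm\rho^{e_0-h}\,\omega_\infty\wedge\frac{d\rho}{\rho}$$
has no zeros on the normalization of $E$. Here $\omega_\infty$ is the residue of $\theta_\infty$. This
normalization is proper and surjective over the $y$-line, so it contains a prime divisor over $y=0$. The
corresponding place $v$ satisfies
$$1\geq a_\eta(v)=(1-\delta)\,v(y)+a_{\omega_\infty\wedge dy/y}(v).$$
The last term is nonnegative, $v(y)$ is a positive integer, and $a_\eta(v)$ is an integer. As
$\delta<1/2$, it follows that $v(y)=a_\eta(v)=1$, and that the last term equals $\delta$.

Restrict $v$ to the subfield $k(v_\infty)^\Gamma(y)$, where it is a positive integer multiple of a place.
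Take a smooth projective model $V$ of $k(v_\infty)^\Gamma$ on which the divisor of
$\omega_\infty^{\otimes w_\infty}$ has simple normal crossings. On $V\times\A^1$, the log discrepancy of
$\omega_\infty\wedge dy/y$ is zero along $\{y=0\}$, and at least $\epsilon_\infty$ along every other prime
divisor. By the normal crossing condition, every place centered on $V\times\A^1$, other than $\ord_y$, has
log discrepancy at least $\epsilon_\infty$. Since $\delta>0$, we conclude that $\delta\geq\epsilon_\infty$.
\end{proof}

\section{Calabi-Yau pairs of largest index and smallest mld}

We can now carry out the induction. Towers of small index are treated separately, using the thresholds
$T_1=2$, $T_2=12$, and $T_n=q_n/4$ for $n\geq 3$.

\begin{theorem}
\label{main}
A conic tower of dimension $n\geq 2$ has $m\leq I_n$. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(a)] $m\leq T_n$;
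\item[(b)] $N=q_n$;
\item[(c)] $N\leq 2q_{n-1}^2$ and $Q\leq q_n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. Both assertions hold if $m\leq T_n$. They also hold if $N\leq q_n$, because $m$ and
$Q$ are at most $N$.

Write $q=q_{n-1}$ and $T=T_{n-1}$. Let $b=9$ if $n=2$, and $b=2q_{n-2}^2$ otherwise. By \eqref{dimone} or
induction, a conic tower of dimension $n-1$ either has index at most $T$, or has invariants $N'$ and $Q'$ with
\begin{equation}\label{good}
N'\leq b\leq 2q,\qquad Q'\leq q.
\end{equation}
By Proposition \ref{conic}, every tower of dimension $i<n$, conic or not, has index at most $I_i$. We will also
use that
\begin{equation}\label{numbers}
2I_{n-2}\leq T,\qquad \max\{6T,2T^2\}\leq T_n,\qquad 2Tb\leq q_n.
\end{equation}
For $n=2$ and $3$, these follow from $(T,b)=(2,9)$ and $(12,72)$. For $n\geq 4$, they follow from $T=q/4$,
$b\leq 2q$, and $I_{n-2}\leq 2q_{n-2}\leq 2q/43$.

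{\it Case 1: the action on the curve $K_1$ is not that of a cyclic group on $\PP^1$.}
The image of $G$ is then the Klein four-group acting on $\PP^1$, or a group as in \eqref{dimone}. So it has order
at most $9$ and exponent at most $6$. The geometric generic fiber over $K_1$, with the kernel of this action, is a
conic tower of dimension $n-1$ over $\overline{K_1}\cong\C$. If its index is at most $T$, then $m\leq 6T\leq T_n$.
Otherwise $N\leq 9b$, which is at most $q_n$ for $n\geq 3$. For $n=2$, the Klein four-group gives $N\leq 36<q_2$.
If instead $n=2$ and $K_1$ has genus $1$, then $L$ is the function field of an abelian surface. Elements of finite
order in $GL_4(\Z)$ have order at most $12$, and so $m\leq T_2$.

{\it Case 2: we are in the setting of section \ref{ends}.}
By Proposition \ref{limit}, an end which is not simple has $w_j\leq 2^dI_{n-1-d}\leq 2I_{n-2}\leq T$. So an end with
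$w_j>T$ is simple and satisfies \eqref{good}. If both ends have $w_j\leq T$, then $m\leq 2T^2\leq T_n$ by Lemma
\ref{crude}(1). If exactly one does, then $N\leq 2Tb\leq q_n$ by Lemma \ref{crude}(2).

We may therefore assume that both ends have $w_j>T$, and that $N>q_n=q(q+1)$. Since $Q_j\leq N_j$ and
$\alpha_j\leq 1$, we have $\alpha_jQ_j\leq\min\{p_j,q\}$. So Proposition \ref{key} gives, for each $j$,
$$N\leq q\,(q+\min\{p_j,q\})\leq 2q^2.$$
In particular, $p_j\geq 2$. The function $(q+x)^2/x$ decreases on $[2,q]$, and so $N^2/p_j\leq q^2(q+2)^2/2$.
By Lemma \ref{crude}(3) and the inequality $q\geq 6$,
$$Q^2=\frac N\epsilon\leq\max\Big\{4q^3,\ \frac{q^2(q+2)^2}{2}\Big\}\leq(q^2+q-1)^2.$$
This proves (c).

It remains to bound $m$ in this situation. For $n=2$, the group acts on a projective K3 or abelian surface. Its
transcendental lattice has rank at most $21$, so $\varphi(m)\leq 21$ and $m\leq 66=I_2$. Let $n\geq 3$, so that each
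end satisfies (b) or (c). If one satisfies (c), Proposition \ref{key} gives $m\leq 2q(q-1)<I_n$. Otherwise
$N_0=N_\infty=q$, and it gives $m\leq(p_0+p_\infty)q$, where $p_0$ and $p_\infty$ are integers at most $q$. This is at
most $q(2q-1)=I_n$ unless $\alpha_0=\alpha_\infty=1$. In that last case $\chi^2=\chi_0\chi_\infty$, and so $m$ divides $2q$.
\end{proof}

\begin{corollary}
\label{pairs}
Every tower of dimension $n\geq 1$ has $m\leq I_n$ and $\epsilon\geq 1/q_n$. Each bound is attained by a completely
fibered klt Calabi-Yau pair with standard coefficients.
\end{corollary}

\begin{proof}
By Proposition \ref{conic}, we may assume that the tower is conic. The bounds then follow from \eqref{dimone} and
Theorem \ref{main}, because $1/\epsilon\leq\min\{m,N,Q\}$.

The pair of index $I_n$ and the pair of mld $1/q_n$ have index-1 covers birational to
$$x_0^{s_0}+\cdots+x_{n-1}^{s_{n-1}}+x_n^{\ell}+1=0,$$
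with $\ell=2s_n-3$ and $\ell=s_n$, respectively, and the groups act diagonally
\cite[Proposition 3.7 and section 5]{ETW}. For $1\leq i<n$, project to the last $i$ coordinates. This map is
equivariant, and its general fiber is $x_0^{s_0}+\cdots+x_{n-i}^{s_{n-i}}=\lambda$ with $\lambda\neq 0$. That is an
open subset of a Fermat hypersurface of degree $q=q_{n-i}$ in $\PP(q/s_0,\ldots,q/s_{n-i},1)$. The weights sum to $q$,
so this hypersurface is canonical with trivial canonical class. Thus both pairs are completely fibered.
\end{proof}

\section{Calabi-Yau varieties of largest index}

To pass from pairs to varieties, we need to gain one dimension.

\begin{proposition}
\label{irregular}
Suppose that the group of a tower of dimension $n$ fixes a nonzero holomorphic $1$-form on a smooth projective model.
Then $m\leq I_{n-1}$.
\end{proposition}

\begin{proof}
Use the notation of section \ref{reduction}, with $K=\C$. The identity component $A$ of $\Aut^0(F)^G$ has positive
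dimension. Contracting $\omega$ with a basis of its Lie algebra gives a regular form on $L^A$, on which $G$ still acts
by $\chi$. By Lemma \ref{aut}, $A$ acts on each $K_j$, with kernel $A_j$, say. These kernels decrease with $j$, so the
transcendence degrees of the fields $K_j^A$ increase by at most $1$ at a time.

A very general fiber $F'$ of $L^A/K_j^A$ is birational to $F_j/A_j$, where $F_j$ is a very general fiber of $L/K_j$.
The Albanese variety of $F$ has a quotient $J$ to which the identity component of $A_j$ maps by an isogeny. Then
$F_j\dashrightarrow J\times F'$ is dominant and generically finite. Since $F'$ carries a regular form, it follows that
$\kappa_\sigma(F')=0$. So the fields $K_j^A$ give a tower of index $m$ and dimension less than $n$, and Corollary
\ref{pairs} applies. (In dimension zero, the index is $1$.)
\end{proof}

In the smooth case we use the Beauville-Bogomolov decomposition and the holomorphic Lefschetz formula. Compare
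Masamura's theorem that the index of a smooth Calabi-Yau $n$-fold is also the index of a pair of dimension $n-1$
\cite{Masamura}.

\begin{corollary}
\label{varieties}
Let $X$ be a completely fibered canonical Calabi-Yau $n$-fold, with $n\geq 2$. If $H^1(X,O_X)\neq 0$, or if $X$ is smooth,
then $X$ has index at most $I_{n-1}$. Equality holds for a variety satisfying both conditions.
\end{corollary}

\begin{proof}
The first case is Proposition \ref{irregular}. Suppose that $X$ is smooth, of index $m>1$. There is a finite \'etale Galois
cover $Y'\to X$ which is a product of an abelian variety and of simply connected irreducible Calabi-Yau and symplectic
factors. Its automorphisms respect this decomposition, up to permuting the simply connected factors \cite{Beauville}.
Choose a deck transformation $g$ which acts on $H^0(Y',K_{Y'})$ with order $m$. The fibrations of $X$ give a tower on
$\C(Y')$ with group $\langle g\rangle$, since $\kappa_\sigma$ is unchanged by \'etale covers.

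As $g$ has no fixed point, we can write $Y'=V\times V'$ equivariantly, where $V$ is the product of a single $g$-orbit of
factors and $g$ has no fixed point on $V$. If $V$ is the abelian factor, then the linear part of $g$ has eigenvalue $1$, and
Proposition \ref{irregular} applies.

Otherwise $V=Z^\ell$, and $g^\ell$ acts on $Z$ with holomorphic Lefschetz number zero. If $Z$ is an irreducible Calabi-Yau
manifold, it follows that $g$ acts on $H^0(V,K_V)$ by $\pm 1$. If $Z$ is symplectic of dimension $2e$, it acts by an
$(e+1)$st root of unity. In both cases the order is at most $d=\dim V$.

We check that $V'$ inherits a tower. Let $\mu\colon W\to Y'$ be a resolution with a morphism $f$ to a projective model of
$K_j$. Let $H$ be a very ample divisor on that model, and put $B=\mu_*f^*H$. Every $\mu$-exceptional divisor occurs in
$K_{W/Y'}$, so $f^*H\leq\mu^*B\leq f^*H+cK_{W/Y'}$ for some $c$. Therefore $f$ is the Iitaka fibration of $B$. Since
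$H^1(V,O_V)=0$, the line bundle $O(B)$ is an exterior tensor product. So $f$ is birationally the product of a fibration of $V$
and a fibration of $V'$, and the fibers of both have $\kappa_\sigma=0$. Hence the fields $K_j\cap\C(V')$ form a tower, after
omitting repetitions. By Corollary \ref{pairs}, $m\leq d\,I_{n-d}\leq I_{n-1}$.

Finally, Singh's smooth variety of index $I_{n-1}$ has the form $(Z\times E)/\mu_{I_{n-1}}$ \cite{Singh}. Here the group acts
on the elliptic curve $E$ by translations, and $Z$ resolves the index-1 cover of the $(n-1)$-dimensional pair of largest index
in Corollary \ref{pairs}. This variety has $H^1(X,O_X)\neq 0$. The projection to $Z$, followed by the fibrations of $Z$, shows
that it is completely fibered.
\end{proof}

\section{Terminal Calabi-Yau varieties of Picard number one}
\label{rankone}

We finish with the examples of Theorem \ref{intro-rank}. Using each Sylvester weight twice to obtain a terminal hypersurface is
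an idea of Esser-Totaro-Wang \cite{ETW2}. Here we also arrange for a large non-symplectic quotient to be terminal.

\begin{proof}[Proof of Theorem \ref{intro-rank}]
Put $k=\lfloor n/2\rfloor-1$, $u=s_k-1$, and $(b_0,\ldots,b_{k+1})=(s_0,\ldots,s_{k-1},2u,2u)$. Let $(c_j)$ be the same list if $n$
is even. If $n$ is odd, obtain $(c_j)$ by replacing the entry $2$ with the two entries $3,6$. All entries divide $2u$, and
$\sum 1/b_i=\sum 1/c_j=1$. Give $x_i$ the weight $2u/b_i$ and $y_j$ the weight $2u/c_j$. Then
$$Y=\Big\{\sum_i x_i^{2b_i}+\sum_j y_j^{2c_j}=0\Big\}$$
is a quasi-smooth hypersurface of dimension $n$, and its degree $4u$ is the sum of the weights.

Let $\xi\in\mu_u$ multiply $x_i$ by $\xi^{u/s_i}$ for $i<k$, and multiply $x_k$ and one of the two variables $y_j$ of weight $1$ by
$\xi$. Let it fix the other variables. This action fixes each $x_i^{b_i}$ and each $y_j^{c_j}$. It also fixes $\prod x_i$, because
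$\sum_{i<k}u/s_i=u-1$. So it multiplies the volume form of $Y$ by $\xi$. Put $X=Y/\mu_u$.

Suppose that a nontrivial element $(\lambda,\xi)$ of $\C^*\times\mu_u$ fixes a nonzero point of the cone over $Y$. It multiplies every
$x_i^{b_i}$ and $y_j^{c_j}$ by $\lambda^{2u}$, and so $\lambda^{2u}=1$. Hence it preserves the equation, and it has determinant $1$ on
the variables $x_i$. The variables of weight $1$ show that it acts nontrivially both on the $x_i$ and on the $y_j$. Its age is
therefore at least $1$ on the first set and positive on the second. The orbit direction and the normal direction to the cone
contribute nothing to the age. By the Reid-Tai criterion \cite[Theorem 4.11]{Reid}, $X$ has terminal quotient singularities, and
$Y\to X$ is \'etale in codimension $1$. So $X$ is $\Q$-factorial, of index $u$.

By the Lefschetz theorem for quasi-smooth hypersurfaces \cite{Dolgachev}, $H^1(Y,\Q)=0$ and $H^2(Y,\Q)\cong\Q$. It follows that
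$H^1(X,O_X)=0$ and that $X$ has Picard number $1$.
\end{proof}

\end{document}
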